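# Groups and Ideals of Trees in Lambda Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the group of λ-terms that are invertible modulo a λ-theory. It consists of the finite hereditary permutations (FHP) in Morris's theory $\mathcal H^+$, and of all hereditary permutations (HP) in the greatest sensible theory $\mathcal H^*$. We determine it for every theory in between. Our approach is based on ideals of recursive trees, whose lattice we show to be isomorphic to the interval $[\mathcal H^+,\mathcal H^*]$. We deduce that each theory in this interval is determined by its group of invertible terms, and that continuum many such groups occur. We also show that the invertible terms of an arbitrary λ-theory are exactly the FHPs only if the theory lies between $\boldsymbol{\lambda\eta}$ and $\mathcal H^+$. Finally, we prove that equating the identity with all its possibly infinite η-expansions does not axiomatise $\mathcal H^*$. These results settle two conjectures of Bucciarelli, De Faveri, Manzonetto and Salibra.

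## 1 Introduction

Modulo an extensional λ-theory, the λ-terms form a monoid under composition, and the description of its group of units is a classical problem [1, Chapter 21]. For βη-conversion it was solved by Dezani-Ciancaglini [10] and by Bergstra and Klop [3]. The invertible terms are the *finite hereditary permutations*, that is, the η-expansions of the identity $\mathbf I$ in which arguments may be reordered at every node. Bergstra and Klop also treated the observational theory $\mathcal H^*$ of head normalisation, where the hereditary permutations with an infinite Böhm tree become invertible too.

Recently, Bucciarelli, De Faveri, Manzonetto and Salibra [7] showed that HP is an inverse monoid modulo equality of Böhm trees. They used this to prove that the invertible terms are the FHPs in every theory between $\boldsymbol{\lambda\eta}$ and the observational theory $\mathcal H^+$ of normalisation. They left open the case of the theories between $\mathcal H^+$ and $\mathcal H^*$, and made two conjectures. The first is that some of these theories have a group strictly between FHP and HP. The second is that the theory generated by equating $\mathbf I$ with all its possibly infinite η-expansions is smaller than $\mathcal H^*$.

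In this paper we solve the open case by classifying the theories themselves. The η-expansions $\mathbf J_e$ of the identity are indexed by the recursive trees $e$. An equation of $\mathcal H^*$ may involve infinitely many different η-expansions, but we show that over $\mathcal H^+$ it is equivalent to a single equation $\mathbf J_e=\mathbf I$ (Theorem 10). A theory in the interval is therefore determined by the set of trees that it collapses. We characterise these sets by one closure condition, which does not mention λ-terms, and call them *ideals* (Theorem 16).

Our main result, Theorem 19, reads the invertible terms off the ideal. It also shows that inclusion of theories in $[\mathcal H^+,\mathcal H^*]$ is equivalent to inclusion of their groups. Thus *every* theory strictly between $\mathcal H^+$ and $\mathcal H^*$ witnesses the first conjecture, and there are continuum many of them (Corollary 20). We then prove the converse of the theorem of [7] (Theorem 21). The second conjecture (Theorem 25) needs a different tool, since we must separate two terms with the same Böhm tree. We obtain one by counting multiplicities in intersection type derivations.

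## 2 Preliminaries

We follow [1, 2] for the λ-calculus and [7] for hereditary permutations.

### 2.1 Trees

A *word* is a finite sequence of positive integers, and $\epsilon$ is the empty word. A *tree* is a non-empty prefix-closed set $e$ of words such that the children of each $w\in e$ are $w1,\dots,wk$ for some $k\in\mathbb N$, the *degree* of $w$. A *branch* is an infinite sequence whose prefixes all lie in the tree.

We write $\bar\epsilon=\{\epsilon\}$ and $e|_w=\{v:wv\in e\}$. The tree with immediate subtrees $e_1,\dots,e_m$ is $\langle e_1,\dots,e_m\rangle$. We let $\partial(d,e)$ be the set of words in $d\setminus e$ whose parent is in $e$.

The set of recursive (decidable) trees is $E_{\rm rec}$. Degrees in such a tree are computable. A sequence $(a_n)_n$ of trees is *recursive* if the relation $w\in a_n$ is decidable.

### 2.2 Lambda calculus

We use the Church numerals $\mathbf c_n$, the projections $\mathbf U^m_i=\lambda x_1\dots x_m.x_i$, the pairs $[M,N]=\lambda y.yMN$ and the composition $M\circ N=\lambda x.M(Nx)$. Reduction $\twoheadrightarrow$ means β-reduction, and hnf means head normal form.

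**Böhm trees.** The *positions* of $M$ are the nodes of its Böhm tree $\mathrm{BT}(M)$, including those labelled $\bot$. We put $M|_\epsilon=M$, and $M|_{wi}$ is the $i$-th argument of the principal hnf of $M|_w$. Every recursively enumerable Böhm-like tree with finitely many free variables is the Böhm tree of a term [1, Thm. 10.1.23].

For $e\in E_{\rm rec}$ and $w\in e$ of degree $k$, the fixed point theorem gives closed terms
$$\mathbf J_{e,w}=_\beta\lambda xy_1\dots y_k.\,x(\mathbf J_{e,w1}y_1)\cdots(\mathbf J_{e,wk}y_k),$$
computable from $w$ and an index of $e$. We put $\mathbf J_e=\mathbf J_{e,\epsilon}$.

**Theories.** A λ-theory is a congruence containing $=_\beta$. Equality of Böhm trees is a λ-theory $\mathcal B$, and $\mathcal B\subseteq\mathcal H^+\subseteq\mathcal H^*$. A theory is contained in $\mathcal H^*$ iff it equates no solvable term with an unsolvable one.

**Theorem 1** ([9, 12, 18]; see also [2, Chapter 11]). *Two terms are equal in $\mathcal H^*$ (respectively $\mathcal H^+$) iff their Böhm trees have a common expansion by countably many possibly infinite (respectively finite) η-expansions. In particular:*

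1. *If $M=_{\mathcal H^*}N$, then either both terms are unsolvable or, up to exchanging them, their principal hnfs are*
$$\lambda\vec x z_1\dots z_r.\,yM_1\cdots M_kZ_1\cdots Z_r\quad\text{and}\quad\lambda\vec x.\,yN_1\cdots N_k,$$
*where no $z_j$ is free in $yN_1\cdots N_k$, $M_i=_{\mathcal H^*}N_i$ and $Z_j=_{\mathcal H^*}z_j$.*
2. *$Z=_{\mathcal H^*}z$ iff $Z=_{\mathcal B}\mathbf J_ez$ for some $e\in E_{\rm rec}$. Likewise, $D=_{\mathcal H^*}\mathbf I$ iff $D=_{\mathcal B}\mathbf J_e$ for some $e\in E_{\rm rec}$.*

**Definition 2.** Let $M=_{\mathcal H^*}N$. The *frontier* of $(M,N)$ is the set of words that are positions of exactly one of the terms, and whose parent is a position of both. The subterm at such a word $w$ is $\mathcal B$-equal to $\mathbf J_{\mathrm{ft}(w)}z_w$, where $z_w$ is a variable bound at the parent of $w$. We call $\mathrm{ft}(w)$ the *frontier tree* at $w$.

By Theorem 1, $M=_{\mathcal H^+}N$ iff all frontier trees are finite. The frontier of $(\mathbf J_d,\mathbf J_e)$ is $\partial(d,e)\cup\partial(e,d)$, and its frontier trees are the corresponding subtrees of $d$ and $e$.

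**Streams.** For a computable sequence $(A_n)_n$ of closed terms, $[A_n]_n$ denotes a closed term with the Böhm tree of $[A_0,[A_1,\dots]]$; see [1, §8.2]. There is a closed $\Pi$ with $\Pi[A_n]_n\mathbf c_k=_{\mathcal B}A_k$. For each computable sequence $(F_n)_n$ of closed terms there is a closed $F$ such that $FX=_{\mathcal B}[F_nX]_n$ for all closed $X$. Hence, for $\mathcal T\supseteq\mathcal B$ and closed $X,X'$,
$$X=_{\mathcal T}X'\quad\Longrightarrow\quad[F_nX]_n=_{\mathcal T}[F_nX']_n.\tag{S}$$

**Hereditary permutations.** Coinductively, a Böhm-like tree *permutes* $x$ if it is $\lambda y_1\dots y_k.xT_1\cdots T_k$, where $T_i$ permutes $y_{\pi i}$ for some permutation $\pi$ of $\{1,\dots,k\}$. A term is in HP if its Böhm tree is $\lambda x.T$ with $T$ permuting $x$. It is in FHP if this tree is moreover finite.

**Theorem 3** ([7]). *$\mathrm{HP}/\mathcal B$ is an inverse monoid. In particular, each $M\in\mathrm{HP}$ has a generalised inverse $M^*\in\mathrm{HP}$, with $M\circ M^*\circ M=_{\mathcal B}M$. Moreover:*

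1. *The idempotents are the classes of the terms $\mathbf J_e$, and $\mathbf J_d\circ\mathbf J_e=_{\mathcal B}\mathbf J_{d\cup e}$.*
2. *If $M,N\in\mathrm{HP}$ and $\mathrm{BT}(N)$ is a possibly infinite η-expansion of $\mathrm{BT}(M)$, then $N=_{\mathcal B}M\circ N^*\circ N$.*

**Invertibility.** We write $\mathrm{Inv}(\mathcal T)$ for the set of terms $M$ such that $M\circ N=_{\mathcal T}N\circ M=_{\mathcal T}\mathbf I$ for some $N$. For extensional $\mathcal T$, the quotient $G(\mathcal T)=\mathrm{Inv}(\mathcal T)/\mathcal T$ is a group.

**Theorem 4.**

1. *$\mathrm{Inv}(\mathcal H^*)=\mathrm{HP}$* [3].
2. *If $\boldsymbol{\lambda\eta}\subseteq\mathcal T\subseteq\mathcal H^+$, then $\mathrm{Inv}(\mathcal T)=\mathrm{FHP}$* [7].

## 3 Ideals of trees

In this section $\mathcal T$ ranges over the interval $[\mathcal H^+,\mathcal H^*]$. We show that $\mathcal T$ is determined by
$$E(\mathcal T)=\{e\in E_{\rm rec}:\mathbf J_e=_{\mathcal T}\mathbf I\},$$
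and we characterise the sets of this form. Observe that $E(\mathcal T)$ is downward closed in $E_{\rm rec}$: if $d\subseteq e\in E(\mathcal T)$, then $\mathbf J_d=\mathbf J_d\circ\mathbf J_e=\mathbf J_e=\mathbf I$ in $\mathcal T$.

For a tree $f$ and $k\in\mathbb N$, consider the following finite union of displaced subtrees of $f$:
$$f^{(k)}=\{uv:\ u\in\{1,\dots,k\}^{\le k},\ v\in f|_w\text{ for some }w\in f\text{ with }|w|\le k\}.$$
These trees increase with $k$, and every finite tree is contained in one of them. If $a_1,\dots,a_m\subseteq f^{(k)}$ and $m\le k+1$, then $\langle a_1,\dots,a_m\rangle\subseteq f^{(k+1)}$.

**Definition 5.** For $d,e,f\in E_{\rm rec}$, we write $d\lhd_fe$ if there is a computable function $h$ from words to $\mathbb N$ such that
$$d|_w\subseteq f^{(h(w))}\quad\text{for every }w\in\partial(d,e).$$
An *ideal* is a set $\mathcal F\subseteq E_{\rm rec}$ containing $\bar\epsilon$ and such that $e,f\in\mathcal F$ and $d\lhd_fe$ imply $d\in\mathcal F$.

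**Example 6.** Let $X$ be a set of infinite sequences of positive integers, closed under adding and removing finite prefixes. The set $\mathcal F_X$ of recursive trees whose branches all lie in $X$ is an ideal.

Indeed, let $d\lhd_fe$. A branch of $d$ that is not a branch of $e$ has a tail that is a branch of some $f^{(k)}$. Since $f^{(k)}$ is a finite union, this tail has in turn a tail in common with a branch of $f$.

### 3.1 From equations to trees

We call a recursive sequence $(a_n)_n$ of trees *$\mathcal T$-trivial* if $[\mathbf J_{a_n}]_n=_{\mathcal T}[\mathbf I]_n$. Applying $\Pi$, we see that every $a_n$ is then in $E(\mathcal T)$.

**Lemma 7.**

1. *Let $(a_n)_n$ be $\mathcal T$-trivial and $(b_n)_n$ recursive. If $b_n\subseteq a_{g(n)}$ for all $n$, with $g$ computable, then $(b_n)_n$ is $\mathcal T$-trivial.*
2. *If $f\in E(\mathcal T)$, then $(f^{(k)})_k$ is $\mathcal T$-trivial.*

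*Proof.* (1) Apply (S) to $[\mathbf J_{a_n}]_n=_{\mathcal T}[\mathbf I]_n$. With $F_n=\lambda s.\Pi s\,\mathbf c_{g(n)}$ we get $[\mathbf J_{a_{g(n)}}]_n=_{\mathcal T}[\mathbf I]_n$. With $F_n=\lambda s.\mathbf J_{b_n}\circ(\Pi s\,\mathbf c_{g(n)})$ we get $[\mathbf J_{a_{g(n)}}]_n=_{\mathcal T}[\mathbf J_{b_n}]_n$.

(2) Consider the operations on terms
$$X\circ Y,\qquad\lambda xy_1\dots y_m.\,x(X_1y_1)\cdots(X_my_m),\qquad\lambda y.\,X\,\mathbf U^m_i\underbrace{y\cdots y}_{m}.$$
On the terms $\mathbf J_a$, modulo $\mathcal B$, they compute respectively the union of two trees, the tree $\langle a_1,\dots,a_m\rangle$, and the $i$-th immediate subtree of a tree whose root has degree $m$. When all inputs are $\mathbf I$, each returns $\mathbf I$ modulo βη.

The tree $f^{(k)}$ is built from $f$ by these operations, effectively in $k$. Namely, $f^{(k)}=b_k$, where $b_0$ is the union of the $f|_w$ with $|w|\le k$, and $b_{j+1}=b_0\cup\langle b_j,\dots,b_j\rangle$ with $k$ copies of $b_j$. So there is a computable sequence of closed terms with $F_k\mathbf J_f=_{\mathcal B}\mathbf J_{f^{(k)}}$ and $F_k\mathbf I=_{\beta\eta}\mathbf I$. By (S) and Theorem 1,
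$$[\mathbf J_{f^{(k)}}]_k=_{\mathcal T}[F_k\mathbf I]_k=_{\mathcal H^+}[\mathbf I]_k.\qquad\square$$

The next lemma is an effective form of the Böhm-out argument of [5, 13].

**Lemma 8.** *Let $M=_{\mathcal H^*}N$ be closed. From a word $w$ in their frontier one can compute a closed $F_w$ with $F_w[M,N]=_{\mathcal B}\mathbf J_{\mathrm{ft}(w)}$ and $F_w[N,M]=_\beta\mathbf I$.*

*Proof.* Suppose that $w$ is a position of $M$. For each prefix $ui$ of $w$, let $x_1,\dots,x_q$ be the longer of the two lists of variables abstracted in the principal hnfs of $M|_u$ and $N|_u$. By Theorem 1(1),
$$M|_u\,\vec x=_\beta yA_1\cdots A_r,\qquad N|_u\,\vec x=_\beta yB_1\cdots B_r.$$
If $ui\ne w$, then $A_i=M|_{ui}$ and $B_i=N|_{ui}$. If $ui=w$, then $A_i=M|_w$, and $B_i=z_w$ is some $x_j$ different from $y$.

Choose $p$ at least as large as all the numbers $r$ that occur, and let $P=\lambda y_1\dots y_pv.vy_1\cdots y_p$. Write $X^\circ$ for the result of substituting $P$ for every free variable of $X$. Let $\vec L_u$ be the list of $q+p-r$ copies of $P$ followed by $\mathbf U^p_i$. Then
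$$(M|_u)^\circ\vec L_u=_\beta A_i^\circ,\qquad(N|_u)^\circ\vec L_u=_\beta B_i^\circ.$$
Concatenate these lists along $w$, and in the last one replace the $j$-th copy of $P$ by $z_w$. Call the result $\vec L$.

Now $N\vec L=_\beta z_w$. The term $M\vec L$ is convertible to $M|_w$ with $P$ substituted for the variables other than $z_w$, so it is $\mathcal B$-equal to $\mathbf J_{\mathrm{ft}(w)}z_w$. Take $F_w=\lambda tz_w.\,t\,\mathbf U^2_1\vec L$. If $w$ is a position of $N$, exchange the roles and use $\mathbf U^2_2$. $\square$

The frontier of $(M,N)$ is recursively enumerable. Fix a computable enumeration $(w_n)_n$, possibly with repetitions, of the frontier together with the dummy word $\epsilon$. Put $\mathrm{ft}(\epsilon)=\bar\epsilon$ and $F_\epsilon=\lambda t.\mathbf I$. The *frontier sequence* $(\mathrm{ft}(w_n))_n$ is recursive, because the subterms at the frontier have Böhm trees without $\bot$.

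**Proposition 9.** *Let $M=_{\mathcal H^*}N$ be closed. Then $M=_{\mathcal T}N$ iff their frontier sequence is $\mathcal T$-trivial.*

*Proof.* If $M=_{\mathcal T}N$, apply (S) to $[M,N]=_{\mathcal T}[N,M]$ and the terms $F_{w_n}$.

For the converse we adapt the η-supremum construction of [13]. Take fresh variables $s,s'$ and define a Böhm-like tree $U$ as follows.

- At a position common to $M$ and $N$, put $\bot$ if the two subterms are unsolvable. Otherwise take the label and the degree of the hnf with more abstractions.
- At a frontier word $w$, let $n$ be least with $w_n=w$. Put the normal form $s\,\mathbf c_nz_w$ if $w$ is a position of $M$, and $s'\mathbf c_nz_w$ otherwise.

The tree $U$ is recursively enumerable and its free variables are among $s,s'$. Hence $U=\mathrm{BT}(R)$ for some term $R$. Write $R(X,X')=R[\Pi X/s,\Pi X'/s']$. This substitution does not change the labels at common positions: their head variables differ from $s,s'$, and unsolvable terms remain unsolvable.

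Let $A=[\mathbf J_{\mathrm{ft}(w_n)}]_n$ and $A_0=[\mathbf I]_n$. At a frontier word $w$, the Böhm tree of $R(A,A_0)$ has the subtree $\mathrm{BT}(M|_w)$ if $w$ is a position of $M$, and the leaf $z_w$ otherwise. It therefore arises from $\mathrm{BT}(M)$ by finite η-expansions. The same holds for $R(A_0,A)$ and $N$. If $A=_{\mathcal T}A_0$, we conclude that
$$M=_{\mathcal H^+}R(A,A_0)=_{\mathcal T}R(A_0,A)=_{\mathcal H^+}N.\qquad\square$$

If one tree of a sequence is infinite, the whole sequence can be stored along that tree. This gives the following result.

**Theorem 10.** *If $M=_{\mathcal H^*}N$, there is $d\in E_{\rm rec}$ such that, for every $\mathcal T\in[\mathcal H^+,\mathcal H^*]$,*
$$M=_{\mathcal T}N\iff d\in E(\mathcal T).$$

*Proof.* Abstracting the free variables, we may assume that $M,N$ are closed. Let $(a_n)_n$ be their frontier sequence. If all the $a_n$ are finite, then $M=_{\mathcal H^+}N$ and we take $d=\bar\epsilon$.

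Otherwise let $e$ be an infinite member of the sequence. Obtain the recursive tree $d$ from $e$ by giving each $w\in e$ one new last child, carrying a copy of $a_{|w|}$. The frontier of $(\mathbf J_d,\mathbf J_e)$ consists of these new children. As $e$ has nodes of every length, each $a_n$ occurs as a frontier tree, at a word computable from $n$. By Lemma 7(1), the frontier sequence of $(\mathbf J_d,\mathbf J_e)$ is $\mathcal T$-trivial iff $(a_n)_n$ is. Proposition 9 gives
$$M=_{\mathcal T}N\iff(a_n)_n\text{ is }\mathcal T\text{-trivial}\iff\mathbf J_d=_{\mathcal T}\mathbf J_e.$$
If these conditions hold, then $e\in E(\mathcal T)$, and so $d\in E(\mathcal T)$. Conversely, $d\in E(\mathcal T)$ implies $e\in E(\mathcal T)$ because $e\subseteq d$, and then $\mathbf J_d=_{\mathcal T}\mathbf J_e$. $\square$

**Proposition 11.** *The set $E(\mathcal T)$ is an ideal.*

*Proof.* Clearly $\bar\epsilon\in E(\mathcal T)$. Let $e,f\in E(\mathcal T)$ and $d\lhd_fe$. The frontier of $(\mathbf J_{d\cup e},\mathbf J_e)$ is $\partial(d,e)$, with frontier trees $d|_w\subseteq f^{(h(w))}$. By both parts of Lemma 7, the frontier sequence is $\mathcal T$-trivial. Proposition 9 gives $d\cup e\in E(\mathcal T)$, and hence $d\in E(\mathcal T)$. $\square$

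### 3.2 From ideals to theories

We now show that collapsing the trees of an ideal collapses no other tree. For this we compare $C[\mathbf I]$ with $C[\mathbf J_f]$ for an arbitrary context $C[\,]$. We use two families of expansions of a variable $x$, of which the second is needed only in Section 4.3:
$$\mathcal Q_f(x)=\{Q:Q=_\beta x,\text{ or }Q=_\beta\mathbf J_{f,w}x\text{ for some }w\in f\},\qquad\mathcal Q_*(x)=\{Q:Q=_{\mathcal H^*}x\}.$$

**Definition 12.** For $\mathcal Q$ either of these families, $\preceq$ is the least relation on terms closed under the following rules:

- (var) $x\preceq Q$ if $Q\in\mathcal Q(x)$;
- (abs) $\lambda x.M\preceq\lambda x.N$ if $M\preceq N$;
- (app) $MM'\preceq NN'$ if $M\preceq N$ and $M'\preceq N'$;
- (eta) $M\preceq\lambda y.N$ if $My\preceq N$ and $y$ is not free in $M$.

We write $\preceq_f$ or $\preceq_*$ to specify the family.

Both relations are reflexive. The next lemma is proved in the appendix.

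**Lemma 13.** *Let $M\preceq N$.*

1. *If $P\preceq R$, then $M[P/x]\preceq N'$ for some reduct $N'$ of $N[R/x]$.*
2. *If $M\twoheadrightarrow M'$, then $M'\preceq N'$ for some reduct $N'$ of $N$.*
3. *If $M=\lambda\vec x.yM_1\cdots M_k$, then $N\twoheadrightarrow\lambda\vec xz_1\dots z_r.yN_1\cdots N_kZ_1\cdots Z_r$, with the $z_j$ fresh, $M_i\preceq N_i$ and $z_j\preceq Z_j$.*
4. *If $N\twoheadrightarrow N''$, then $M'\preceq N'$ for some reducts $M'$ of $M$ and $N'$ of $N''$.*

**Lemma 14.** *Fix $f\in E_{\rm rec}$. From a derivation of $zy_1\cdots y_m\preceq_fZ$, with $z,y_1,\dots,y_m$ distinct, one can compute $k$ such that $\lambda z\vec y.Z=_{\mathcal B}\mathbf J_a$ for some $a\subseteq f^{(k)}$.*

*Proof.* By induction on the derivation, whose last rule cannot be (abs). For (var), $m=0$, and $a$ is $\bar\epsilon$ or $f|_w\subseteq f^{(|w|)}$. For (eta), the claim is the induction hypothesis.

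For (app), we have $Z=Z'Y$ with $zy_1\cdots y_{m-1}\preceq_fZ'$ and $y_m\preceq_fY$. By induction, $Z'=_{\mathcal B}\mathbf J_azy_1\cdots y_{m-1}$ and $Y=_{\mathcal B}\mathbf J_by_m$, with $a\subseteq f^{(k_1)}$ and $b\subseteq f^{(k_2)}$. Let $c=\langle\bar\epsilon,\dots,\bar\epsilon,b\rangle$, with $b$ in place $m$. Then
$$\lambda z\vec y.Z=_{\mathcal B}\mathbf J_c\circ\mathbf J_a=_{\mathcal B}\mathbf J_{c\cup a},$$
and $k=\max\{k_1,k_2,m\}+1$ suffices. $\square$

**Proposition 15.** *If $C[\mathbf I]=_{\mathcal B}\mathbf J_e$ and $C[\mathbf J_f]=_{\mathcal B}\mathbf J_d$, then $e\subseteq d$ and $d\lhd_fe$.*

*Proof.* Put $M=C[\mathbf I]$ and $N=C[\lambda x.\mathbf J_fx]$. Then $M\preceq_fN=_\beta C[\mathbf J_f]$. By Lemma 13(2,3), confluence and induction on $w$, every $w\in e$ is in $d$, and $M|_w\preceq_fN|_w$ up to β-conversion of both sides. Lemma 13(3) also shows that for each $w\in\partial(d,e)$ there are a variable $z$ and a term $Z$ with $z\preceq_fZ=_\beta N|_w$.

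Derivations of $\preceq_f$, including the conversions that justify (var), are finite objects and can be enumerated effectively. Given $w$ in the decidable set $\partial(d,e)$, compute $N|_w$ and search for a derivation and a conversion as above. The search terminates, and Lemma 14 returns a number $h(w)$ with $d|_w\subseteq f^{(h(w))}$. $\square$

For an ideal $\mathcal F$, let $\mathcal T_{\mathcal F}$ be the theory generated by $\mathcal H^+$ and the equations $\mathbf J_f=\mathbf I$ for $f\in\mathcal F$. It is contained in $\mathcal H^*$.

**Theorem 16.** *The map $\mathcal T\mapsto E(\mathcal T)$ is an order isomorphism from $[\mathcal H^+,\mathcal H^*]$ onto the set of ideals. Its inverse is $\mathcal F\mapsto\mathcal T_{\mathcal F}$.*

*Proof.* By Proposition 11, $E(\mathcal T)$ is an ideal. By Theorem 10, $\mathcal T\subseteq\mathcal T'$ iff $E(\mathcal T)\subseteq E(\mathcal T')$. Since $\mathcal F\subseteq E(\mathcal T_{\mathcal F})$, it remains to prove the opposite inclusion.

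Let $d\in E(\mathcal T_{\mathcal F})$. There is a chain $\mathbf I=M_0,\dots,M_n=\mathbf J_d$ in which consecutive terms are either equal in $\mathcal H^+$, or are $C[\mathbf I]$ and $C[\mathbf J_f]$ in some order, with $f\in\mathcal F$. Every $M_i$ is $\mathcal H^*$-equal to $\mathbf I$, so $M_i=_{\mathcal B}\mathbf J_{d_i}$ for some $d_i\in E_{\rm rec}$. We have $d_0=\bar\epsilon\in\mathcal F$. Assume $d_i\in\mathcal F$.

- For a step in $\mathcal H^+$, the trees $d_{i+1}|_w$ with $w\in\partial(d_{i+1},d_i)$ are finite. Each can be listed completely from $w$, since degrees are computable. So $d_{i+1}\lhd_{\bar\epsilon}d_i$.
- For a step from $C[\mathbf I]$ to $C[\mathbf J_f]$, Proposition 15 gives $d_{i+1}\lhd_fd_i$.
- For a step in the opposite direction, it gives $d_{i+1}\subseteq d_i$. So $d_{i+1}\lhd_{\bar\epsilon}d_i$ holds vacuously.

In all cases $d_{i+1}\in\mathcal F$. Hence $d=d_n\in\mathcal F$. $\square$

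**Corollary 17.** *The lattice $[\mathcal H^+,\mathcal H^*]$ is distributive.*

*Proof.* Let $d\in E(\mathcal T\cap(\mathcal T_1\vee\mathcal T_2))$. There are trees $\bar\epsilon=d_0,\dots,d_n=d$ such that each equation $\mathbf J_{d_i}=\mathbf J_{d_{i+1}}$ holds in $\mathcal T_1$ or in $\mathcal T_2$. Intersecting both trees with $d$ can only shrink the frontier and the frontier trees. By Lemma 7(1) and Proposition 9, $\mathbf J_{d_i\cap d}=\mathbf J_{d_{i+1}\cap d}$ holds in the same $\mathcal T_j$. It also holds in $\mathcal T$, since $E(\mathcal T)$ is downward closed. Hence $d\in E((\mathcal T\cap\mathcal T_1)\vee(\mathcal T\cap\mathcal T_2))$, and we conclude by Theorem 16. $\square$

## 4 Ideals and invertibility in λ-calculus

We now apply the classification to invertible terms. We first treat the whole interval, and then the two extreme groups.

### 4.1 Invertible terms between $\mathcal H^+$ and $\mathcal H^*$

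For $M\in\mathrm{HP}$, the terms $M^*\circ M$ and $M\circ M^*$ are idempotent modulo $\mathcal B$. They are thus $\mathcal B$-equal to $\mathbf J_{\mathbf d(M)}$ and $\mathbf J_{\mathbf r(M)}$ for unique recursive trees $\mathbf d(M)$ and $\mathbf r(M)$. For an ideal $\mathcal F$ we put
$$\mathrm{HP}(\mathcal F)=\{M\in\mathrm{HP}:\mathbf d(M),\mathbf r(M)\in\mathcal F\}.$$

**Lemma 18.** *Let $\mathcal T\in[\mathcal H^+,\mathcal H^*]$. Then $\mathrm{Inv}(\mathcal T)=\mathrm{HP}(E(\mathcal T))$. In particular, $\mathbf J_e\in\mathrm{Inv}(\mathcal T)$ iff $e\in E(\mathcal T)$. The canonical homomorphism $G(\mathcal T)\to G(\mathcal H^*)$ is injective.*

*Proof.* If $M\in\mathrm{HP}(E(\mathcal T))$, then $M^*$ is an inverse of $M$ in $\mathcal T$. Conversely, a $\mathcal T$-invertible $M$ is in HP by Theorem 4(1). Cancelling $M$ on either side of $M\circ M^*\circ M=_{\mathcal T}M$ gives $M^*\circ M=_{\mathcal T}M\circ M^*=_{\mathcal T}\mathbf I$.

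The second claim holds because $\mathbf d(\mathbf J_e)=\mathbf r(\mathbf J_e)=e$. Finally, an element of the kernel is represented by a $\mathcal T$-invertible $\mathbf J_e$, so it is trivial. $\square$

We may therefore regard $G(\mathcal T)$ as a subgroup of $G(\mathcal H^*)=\mathrm{HP}/\mathcal H^*$.

**Theorem 19.** *The sets of invertible terms of the theories in $[\mathcal H^+,\mathcal H^*]$ are exactly the sets $\mathrm{HP}(\mathcal F)$, where $\mathcal F$ is an ideal. For $\mathcal T,\mathcal T'$ in this interval, the following are equivalent:*

1. *$\mathcal T\subseteq\mathcal T'$;*
2. *$\mathrm{Inv}(\mathcal T)\subseteq\mathrm{Inv}(\mathcal T')$;*
3. *$G(\mathcal T)\subseteq G(\mathcal T')$.*

*Proof.* The first claim follows from Theorem 16 and Lemma 18. The implications (1)⇒(2)⇒(3) are immediate.

For (3)⇒(1) we encode trees as group elements. Given $e\in E_{\rm rec}$, take closed terms with
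$$P_{e,w}=_\beta\lambda xy_1\dots y_kuv.\,x(P_{e,w1}y_1)\cdots(P_{e,wk}y_k)\,v\,u$$
for $w\in e$ of degree $k$. Put $P_e=P_{e,\epsilon}\in\mathrm{HP}$. Then $P_e\circ P_e=_{\mathcal B}\mathbf J_{\hat e}$, where $\hat e$ adds two leaves to each node of $e$. So $P_e\circ P_e=_{\mathcal H^+}\mathbf J_e$. By Lemma 18, $P_e$ is invertible in a theory of the interval iff $e$ belongs to the ideal of that theory.

Assume (3) and let $e\in E(\mathcal T)$. There is $N\in\mathrm{Inv}(\mathcal T')$ with $N=_{\mathcal H^*}P_e$. At every node of $\mathrm{BT}(P_e)$ that has children, the last argument $u$ is not $\mathcal H^*$-equal to the last abstracted variable $v$. By Theorem 1(1), no word in the frontier of $(N,P_e)$ is a position of $P_e$. Thus $\mathrm{BT}(N)$ is a possibly infinite η-expansion of $\mathrm{BT}(P_e)$. Theorem 3(2) and Lemma 18 give
$$N=_{\mathcal B}P_e\circ N^*\circ N=_{\mathcal T'}P_e.$$
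So $P_e$ is $\mathcal T'$-invertible, and $e\in E(\mathcal T')$. Theorem 16 now yields (1). $\square$

**Corollary 20.** *If $\mathcal H^+\subsetneq\mathcal T\subsetneq\mathcal H^*$, then $\mathrm{FHP}\subsetneq\mathrm{Inv}(\mathcal T)\subsetneq\mathrm{HP}$ and $G(\mathcal H^+)\subsetneq G(\mathcal T)\subsetneq G(\mathcal H^*)$. The powerset of $\mathbb N^+$ order-embeds into the family of groups $G(\mathcal T)$ with $\mathcal T\in[\mathcal H^+,\mathcal H^*]$, so there are $2^{\aleph_0}$ of them.*

*Proof.* The first claim follows from Theorems 4 and 19. For $A\subseteq\mathbb N^+$, let $X_A$ be the set of sequences that are eventually constant with value in $A$. The recursive tree $\{\epsilon\}\cup\{i^nj:n\ge0,\ 1\le j\le i\}$ has the single branch $iii\cdots$. It belongs to the ideal $\mathcal F_{X_A}$ of Example 6 iff $i\in A$. Hence $\mathcal F_{X_A}\subseteq\mathcal F_{X_B}$ iff $A\subseteq B$. Apply Theorems 16 and 19. $\square$

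This proves the first conjecture of [7].

### 4.2 Finite hereditary permutations and the theory $\mathcal H^+$

Theorem 4(2) has a converse, valid for all λ-theories.

**Theorem 21.** *For every λ-theory $\mathcal T$, $\mathrm{Inv}(\mathcal T)=\mathrm{FHP}$ iff $\boldsymbol{\lambda\eta}\subseteq\mathcal T\subseteq\mathcal H^+$.*

*Proof.* Assume $\mathrm{Inv}(\mathcal T)=\mathrm{FHP}$. The term $\mathbf 1=\lambda xy.xy$ is idempotent and has an inverse $N$. So in $\mathcal T$ we have $\mathbf 1=\mathbf 1\circ\mathbf 1\circ N=\mathbf 1\circ N=\mathbf I$, and $\mathcal T$ is extensional.

Every term $\mathcal T$-equal to $\mathbf I$ is invertible, and therefore has a normal form. An equation between a solvable and an unsolvable term would yield one between $\mathbf I$ and an unsolvable term. Hence $\mathcal T\subseteq\mathcal H^*$.

Finally, let $M=_{\mathcal T}N$ be closed, and let $w$ be in their frontier. By Lemma 8, $F_w[M,N]=_{\mathcal T}\mathbf I$. So this term has a normal form, and $\mathrm{ft}(w)$ is finite. Thus $M=_{\mathcal H^+}N$. $\square$

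### 4.3 Hereditary permutations below $\mathcal H^*$

Let $\mathcal T_0\subseteq\mathcal H^*$ be the λ-theory generated by the equations $D=\mathbf I$, where $D$ is any term, possibly open, that is $\mathcal B$-equal to some $\mathbf J_e$. We construct an invariant of $\mathcal T_0$ that does not factor through Böhm trees.

**Types.** We use the type system of the relational model $\mathcal D_\omega$ [6, 8]. Inductively, a *type* is a sequence $\sigma=(a_1,a_2,\dots)$ of finite multisets of types, almost all empty. We write $a\to\sigma=(a,a_1,a_2,\dots)$ and $*=([\,],[\,],\dots)$, so that $*=[\,]\to*$. Environments assign finite multisets to variables and are added pointwise. The rules are
$$\frac{}{x:[\sigma]\vdash x:\sigma}\qquad\frac{\Gamma,x:a\vdash M:\tau}{\Gamma\vdash\lambda x.M:a\to\tau}\qquad\frac{\Gamma\vdash M:[\sigma_1,\dots,\sigma_m]\to\tau\qquad(\Delta_i\vdash N:\sigma_i)_{i\le m}}{\Gamma+\sum_i\Delta_i\vdash MN:\tau}.$$
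Terms equal in $\mathcal H^*$ have the same typings $(\Gamma,\sigma)$ [14].

**Profiles.** The *profile* of $\sigma=(a_1,a_2,\dots)$ is the finite multiset of words
$$|\sigma|=[\epsilon]+\sum_ii\cdot|a_i|,\qquad\text{where }|a|=\sum_{\theta\in a}|\theta|$$
and $i\cdot(-)$ prefixes each word with $i$. The profile $|\pi|$ of a derivation $\pi$ for $M$ is a finite multiset of pairs $(p,w)$, where $p$ is an occurrence of a subterm of $M$. Each judgement of $\pi$ that gives $p$ a type $\sigma$ contributes the pairs $(p,w)$ with $w\in|\sigma|$, counted with multiplicity.

A map between sets of finite multisets is *additive* if it preserves finite sums. A set $Z$ of finite multisets is *recurrent* if, with finitely many exceptions, the multiplicity of each element is either zero throughout $Z$ or unbounded on $Z$.

Additive maps $L$ preserve recurrence. Indeed, suppose that the multiplicity of $\xi$ on $L(Z)$ is bounded and not always zero. Then $\xi$ occurs in $L[\zeta]$ for some $\zeta$ occurring in $Z$, and the multiplicity of $\zeta$ on $Z$ must be bounded. There are finitely many such $\zeta$, and each $L[\zeta]$ is finite.

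**Definition 22.** Fix a variable $\mathsf f$. Let $\Gamma_n$ be the environment that assigns to $\mathsf f$ one copy of $*$ and $n$ copies of $[*]\to*$. A term $M$ is *recurrent* if there are derivations $\pi_n$ of $\Gamma_n\vdash M:*$, for all $n\in\mathbb N$, whose profiles form a recurrent set. It is *stably recurrent* if all its reducts are recurrent.

We write $M\rightsquigarrow N$ if there is an additive map $L$ such that, for each derivation $\pi$ of any judgement $\Gamma\vdash M:\sigma$, some derivation of $\Gamma\vdash N:\sigma$ has profile $L|\pi|$. In this case, if $M$ is recurrent then so is $N$. The following lemma is proved in the appendix.

**Lemma 23.**

1. *If $M\twoheadrightarrow M'$, then $M'\rightsquigarrow M$.*
2. *If $M\preceq_*N$, then $M\rightsquigarrow N$ and $N\rightsquigarrow M$.*

**Proposition 24.** *Stable recurrence is invariant under equality in $\mathcal T_0$.*

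*Proof.* It is invariant under β-conversion, by confluence and Lemma 23(1). For each axiom $D=\mathbf I$ and each context we have $C[\mathbf I]\preceq_*C[\lambda x.Dx]=_\beta C[D]$. So it suffices to compare two terms $M\preceq_*N$.

Suppose that $N$ is stably recurrent. By Lemma 13(2), every reduct of $M$ is related by $\preceq_*$ to a reduct of $N$. It is then recurrent by Lemma 23(2).

Suppose that $M$ is stably recurrent, and let $N\twoheadrightarrow N''$. Lemma 13(4) gives $M\twoheadrightarrow M'\preceq_*N'$ with $N''\twoheadrightarrow N'$. By Lemma 23, $N'$ is recurrent, and hence so is $N''$. $\square$

**Theorem 25.** *We have $\mathrm{Inv}(\mathcal T_0)=\mathrm{HP}$ and $\mathcal T_0\vee\mathcal H^+=\mathcal H^*$, but $\mathcal B\not\subseteq\mathcal T_0$. In particular, $\mathcal T_0\subsetneq\mathcal H^*$.*

*Proof.* The first equality follows from Theorems 3 and 4(1), and the second from Theorem 16.

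Let $W=\lambda z.\mathsf f(zz)$. Let $S$ be a term whose only free variable is $\mathsf f$ and which satisfies $S=_\beta\lambda z.\mathsf f(zS)$. Both $WW$ and $SS$ have the Böhm tree $\mathsf f(\mathsf f(\cdots))$. By Proposition 24, it suffices to prove the following two claims.

*The term $WW$ is stably recurrent.* Define $\rho_n=[\rho_0,\dots,\rho_{n-1}]\to*$, so that $\rho_0=*$. By induction, $|\rho_n|$ consists of the words $1^j$, with multiplicity $\binom nj$.

We have $\mathsf f:[*]\vdash W:\rho_0$. For $i\ge1$ we have $\mathsf f:[[*]\to*]\vdash W:\rho_i$, by giving the first $z$ the type $\rho_{i-1}$ and the second the types $\rho_0,\dots,\rho_{i-2}$. Typing the left $W$ with $\rho_n$ and the right one with $\rho_0,\dots,\rho_{n-1}$ gives a derivation $\pi_n$ of $\Gamma_n\vdash WW:*$.

Let $p$ be an occurrence of $W$ or of $z$. In $\pi_n$ it receives only types $\rho_i$, and for $n\ge3$ one of them has $i\ge n-3$. So the multiplicity of $(p,1^j)$ is unbounded for every $j\ge1$. All other occurrences receive only the types $*$ and $[*]\to*$, and account for finitely many pairs. Hence $WW$ is recurrent.

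Its reducts are the terms $\mathsf f^k(WW)$. We type such a term using $\pi_{n-k}$ if $n\ge k$, and leaving $WW$ untyped otherwise. The new occurrences receive only $*$ and $[*]\to*$, so these terms are recurrent too.

*The term $SS$ is not recurrent.* Define $\kappa_0=*$ and $\kappa_{n+1}=[\kappa_n]\to*$. We show by induction on $n$ that every derivation of $\Gamma_n\vdash SS:*$ gives the left $S$ the type $\kappa_n$. Let its type be $a\to*$, and replace this $S$ by $\lambda z.\mathsf f(zS)$ with the same typing.

- If the head $\mathsf f$ has type $*$, then $zS$ is untyped and $a=[\,]$. The whole environment is $\mathsf f:[*]$, so $n=0$ and $a\to*=\kappa_0$.
- Otherwise the head has type $[*]\to*$, and $n\ge1$. Since $z$ is not free in $S$, we have $a=[b\to*]$, where the inner $S$ is typed with each element of $b$. The right $S$ then has type $b\to*$. Applying its derivation to those of the inner $S$ gives a derivation of $\Gamma_{n-1}\vdash SS:*$. So $b\to*=\kappa_{n-1}$ and $a\to*=\kappa_n$.

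For the occurrence $p$ of the left $S$, the pair $(p,1^j)$ thus has multiplicity $1$ when $n\ge j$, and $0$ otherwise. Every $j$ gives an exception to recurrence. $\square$

This proves the second conjecture of [7]. It also shows that the equivalence in Theorem 19 does not extend to all extensional theories below $\mathcal H^*$, even among those whose invertible terms are all of HP.

## 5 Related and further work

The inverse monoid of [7] underlies Section 4.1. Section 3.1 builds on two earlier techniques. Breuvart, Manzonetto, Polonsky and Ruoppolo [5] extracted one infinite η-expansion of $\mathbf I$ from any equation of $\mathcal H^*\setminus\mathcal H^+$, which is also the main step in Theorem 21. Intrigila, Manzonetto and Polonsky [13] rebuilt Böhm trees from streams of finite η-expansions, in order to prove that $\mathcal H^+$ is the closure of $\mathcal B$ under the ω-rule. We add the uniform extraction of all the expansions, their encoding in one tree, and the exact description of the consequences of $\mathbf J_f=\mathbf I$.

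The idea of separating $\mathbf J_e$ from $\mathbf I$ along a branch of $e$, which motivates Example 6, comes from the characterisations of models of $\mathcal H^*$ and $\mathcal H^+$ in [4, 5, 6]. Those characterisations concern the endpoints of our interval. Corollary 17 contrasts with the non-modularity of the lattice of all λ-theories [15].

Terms with equal Böhm trees are separated modulo β by the clocked Böhm trees of [11], which count reduction steps. An η-expansion of $\mathbf I$ can be arbitrarily slow, so Section 4.3 counts multiplicities in types instead. Sequences of finite typings of a fixed point combinator also appear in the work of Vial [17].

Two questions remain. We have distinguished the groups $G(\mathcal T)$ as subgroups of $\mathrm{HP}/\mathcal H^*$, and we do not know whether their abstract isomorphism types determine the theories. We also do not know which ideals arise from relational graph models.

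## A Proofs

### Proof of Lemma 13

Both families $\mathcal Q$ are invariant under renaming and have the following properties. The set $\mathcal Q(x)$ contains $x$. It is closed under β-conversion and under substitution for variables other than $x$. Each of its members reduces to a term $\lambda y_1\dots y_r.xQ_1\cdots Q_r$ with $Q_i\in\mathcal Q(y_i)$. Bound variables are chosen fresh throughout.

**(1)** We use induction on the derivation of $M\preceq N$. Only (var) needs an argument. If $M$ is a variable other than $x$, use closure under substitution. If $M=x$, then
$$N[R/x]\twoheadrightarrow\lambda\vec y.\,R\,Q_1[R/x]\cdots Q_r[R/x],$$
with $Q_i[R/x]\in\mathcal Q(y_i)$. The term $P$ is related to this reduct by (app) and (eta).

**(2)** It suffices to treat one step $M\to_\beta M'$. We prove this by induction on the derivation, together with the following statement:

> (†) If $M=\lambda x.M_0$, then $N\twoheadrightarrow\lambda x.N_0$ with $M_0\preceq N_0$.

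Statement (†) is immediate for (abs). For (eta), apply the induction hypothesis to the step $Mx\to_\beta M_0$ in the premise.

Now consider $M\to_\beta M'$. For (eta), apply the induction hypothesis to $My\to_\beta M'y$. For (abs), and for (app) when the redex lies inside a premise, apply it to that premise. In the remaining case, $M=(\lambda x.M_0)P$ and $N=N_1R$, with $\lambda x.M_0\preceq N_1$ and $P\preceq R$. By (†), $N\twoheadrightarrow N_0[R/x]$ with $M_0\preceq N_0$, and we conclude by (1).

**(3)** By (†) we may assume that $\vec x$ is empty. We use induction on the derivation. Case (var) is a property of $\mathcal Q$, and case (eta) follows directly from the induction hypothesis. In case (app), $N=N'R$ with $M_k\preceq R$ and
$$N'\twoheadrightarrow\lambda z_1\dots z_r.\,yN_1\cdots N_{k-1}Z_1\cdots Z_r.$$
If $r=0$, we are done. Otherwise contract the redex that substitutes $R$ for $z_1$, and apply (1) to each argument, substituting $M_k$ for $z_1$ on the left.

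**(4)** Write $M\sqsubseteq N$ if $M'\preceq N'$ for some reducts $M'$ of $M$ and $N'$ of $N$. This relation is closed under (abs) and (app), and under substitution by (1).

It is also closed under (eta). Indeed, a reduct of $My$ is either $M'y$ with $M\twoheadrightarrow M'$, or a term $M''$ with $M\twoheadrightarrow\lambda y.M''$. We use (eta) in the first case and (abs) in the second.

Next we show, for $x$ not free in $M$:

> (‡) If $M\sqsubseteq\lambda x.N$, then $Mx\sqsubseteq N$.

After reducing, we may assume $M\preceq\lambda x.N$. If the last rule is (abs) or (eta), the claim is immediate. If it is (var), then $M$ is a variable $z$, and $N\twoheadrightarrow\lambda\vec y.zQ_0\vec Q$ with $Q_0\in\mathcal Q(x)$ and $Q_i\in\mathcal Q(y_i)$. The term $zx$ is related to this reduct by (app) and (eta).

Let $\Rightarrow$ be parallel β-reduction [16]. We claim that $M\preceq N\Rightarrow N'$ implies $M\sqsubseteq N'$, by induction on the derivation. Case (var) holds by closure under conversion. The closure properties of $\sqsubseteq$ settle the other cases, except the contraction of a redex at the root. In that case
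$$M=M_1P,\qquad N=(\lambda x.N_0)R,\qquad N'=N_0'[R'/x],$$
with $N_0\Rightarrow N_0'$ and $R\Rightarrow R'$. By induction, $M_1\sqsubseteq\lambda x.N_0'$ and $P\sqsubseteq R'$. By (‡) and substitution, $M_1P\sqsubseteq N'$.

Finally, we show by induction on $k$ that $M\preceq N\Rightarrow^kN''$ implies $M\sqsubseteq N''$. Let $N\Rightarrow N_1\Rightarrow^{k-1}N''$. The claim gives $M\twoheadrightarrow M'\preceq N'$ with $N_1\twoheadrightarrow N'$. By the diamond property of $\Rightarrow$, there is $V$ with $N'\Rightarrow^{k-1}V$ and $N''\twoheadrightarrow V$. By induction $M'\sqsubseteq V$, and hence $M\sqsubseteq N''$. $\square$

### Proof of Lemma 23

The relation $\rightsquigarrow$ is reflexive and transitive. It is also closed under contexts. To see this, transform each subderivation located at the hole. The profile outside the hole is unchanged, and the profile inside is the sum of the profiles of these subderivations.

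We also use that $|a\to\tau|=1\cdot|a|+\mathrm{sh}|\tau|$, where $\mathrm{sh}(\epsilon)=\epsilon$ and $\mathrm{sh}(iw)=(i+1)w$. The two summands involve disjoint sets of words. So $|a\to\tau|$ and the pair $(|a|,|\tau|)$ are additive functions of each other.

**(1)** It suffices to prove $P[R/x]\rightsquigarrow(\lambda x.P)R$. Given a derivation for $P[R/x]$, replace the subderivations for the substituted copies of $R$ by axioms for $x$. Then abstract $x$, and use the removed subderivations as the premises for the argument.

Each occurrence in $P$ keeps the profile of the corresponding occurrence in $P[R/x]$. Each occurrence in $R$ receives the sum of the profiles of its copies. The application has the same type $\tau$ as $P$. The abstraction has type $a\to\tau$, where $|a|$ is the sum of the profiles at the occurrences of $x$. All these dependencies are additive and independent of the derivation.

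**(2)** By induction on $\preceq_*$, it suffices to relate, in both directions, $M$ with $\lambda y.My$ for fresh $y$, and $x$ with each $Q\in\mathcal Q_*(x)$.

Every type is uniquely of the form $a\to\tau$. A derivation of $\lambda y.My:a\to\tau$ amounts to a derivation of $M:a\to\tau$. The three extra occurrences have profiles $|a\to\tau|$, $|\tau|$ and $|a|$, which are additive in the profile at the root of $M$. Adding or forgetting them gives the two directions.

Since $Q$ and $x$ have the same typings, every derivation for $Q$ concludes with some $x:[\sigma]\vdash Q:\sigma$. Restricting its profile to the root shows $Q\rightsquigarrow x$.

It remains to prove $x\rightsquigarrow Q$, which we do for all $x$ and $Q\in\mathcal Q_*(x)$ simultaneously. Let $Q'=\lambda y_1\dots y_k.xQ_1\cdots Q_k$ be the principal hnf of $Q$. By (1), some additive map $L$ witnesses $Q'\rightsquigarrow Q$.

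We define a derivation $\pi_Q(\sigma)$ of $x:[\sigma]\vdash Q:\sigma$ by induction on $\sigma=(a_1,a_2,\dots)$. Give the head $x$ of $Q'$ the type $\sigma$, and type $Q_i$ by the derivations $\pi_{Q_i}(\theta)$ for $\theta\in a_i$. This derives $x:[\sigma]\vdash Q':\sigma$, which we transfer to $Q$.

An occurrence of $Q'$ outside the $Q_i$ receives one type $(a_j,a_{j+1},\dots)$, where $j$ depends only on the occurrence. These occurrences therefore contribute $K|\sigma|$ for some additive map $K$, and
$$|\pi_Q(\sigma)|=L\Big(K|\sigma|+\sum_{i\le k}\ \sum_{\theta\in a_i}|\pi_{Q_i}(\theta)|\Big).$$
Define additive maps $L_Q$ by their values on single words, by induction on the length of the word:
$$L_Q[w]=\begin{cases}L\big(K[w]+L_{Q_i}[v]\big)&\text{if }w=iv\text{ with }i\le k,\\ L\big(K[w]\big)&\text{otherwise.}\end{cases}$$
By induction on $\sigma$, we have $|\pi_Q(\sigma)|=L_Q|\sigma|$. Hence $x\rightsquigarrow Q$. $\square$
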